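# Measure-Theoretic Reeb Graphs and Reeb Spaces on Varying Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Ma, Sridharamurthy, and Wang smooth a Reeb graph or Reeb space locally by the distance to a measure. They prove that the result is stable in the interleaving distance when the function and the measure are perturbed on one fixed domain. We let the domain vary as well. We first prove stability of their construction across two domains, in the interleaving distance and in the stronger universal distance, with optimal coefficients. The bound involves the Hausdorff distance between the domains, and their construction is discontinuous in the Gromov–Wasserstein distance. We then introduce a variant, the Whitney Reeb space, that is Lipschitz in the Gromov–Wasserstein distance on all compact metric measure spaces, including finite ones. For Lipschitz functions on geodesic spaces it approximates the Reeb space to the same order as local smoothing. Its Lipschitz constant is optimal up to an absolute factor.

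## 1 Introduction

The Reeb space of a map $f:X\to\mathbb R^k$ records the connected components of its level sets; for $k=1$ it is the Reeb graph. To take a probability measure $\mu$ on $X$ into account, Wang et al. [21] thicken $X$ at each point by the distance to the measure, $d_{\mu,m}$, where $m\in(0,1]$ is a mass parameter. Write $R_{\mu,m}(X,f)$ for the resulting Reeb space. Their main theorem bounds the interleaving distance by

$$d_I\big(R_{\mu,m}(X,f),R_{\nu,m}(X,g)\big)\le \|f-g\|_\infty+\tfrac1{\sqrt m}W_2(\mu,\nu),\tag{1}$$

and they prove an analogue for the kernel distance.

Inequality (1) does not compare two shapes, or a shape and a sample of it, since both sides use the same metric space. It also measures the change of the function uniformly, even where there is no mass. Ideally, the right-hand side would be a Gromov–Wasserstein distance between two arbitrary metric measure spaces with functions. We determine how far (1) extends for the construction of [21], and then modify the construction to obtain such a bound. Our contributions are as follows.

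- We prove stability of local smoothing on two different domains (Theorem 10). Let $w=W_2(\mu,\nu)/\sqrt m$. For geodesic domains at Hausdorff distance $h$ and $L$-Lipschitz functions with discrepancy $\varepsilon$, it gives (Theorem 11)
$$d_I\le \varepsilon+w+2(L+1)h,\qquad d_U\le\varepsilon+\max\{w+2(L+1)h,\;3Lh\},$$
where $d_U\ge d_I$ is the universal distance. On a single domain it gives (1) and its kernel analogue with $d_U$ in place of $d_I$, for all continuous functions.
- We show that the first bound is attained for all values of the parameters. The second is attained whenever its first term is the larger, and its coefficient $3$ cannot be lowered (Theorem 12). No bound by the Gromov–Wasserstein distance holds for this construction (Example 13).
- We define the Whitney Reeb space $\mathcal W_m$ and prove, for all $p\in[1,\infty]$ and all compact metric measure spaces with continuous functions,
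$$d_I\big(\mathcal W_m(\mathcal X),\mathcal W_m(\mathcal Y)\big)\le 761\,m^{-1/p}\,GW_p(\mathcal X,\mathcal Y).$$
For an $L$-Lipschitz function on a geodesic space, $\mathcal W_m$ is within $761L\|d_{\mu,m}\|_\infty$ of the Reeb space (Theorem 19). The order $m^{-1/p}$ is optimal among all constructions with such an approximation guarantee (Proposition 20).

## 2 Related Work

**Reeb graphs and Reeb spaces.** The interleaving distance is due to de Silva et al. [13], and its geometric form for Reeb spaces to Wang et al. [21]. Bauer, Landi, and Mémoli [5] studied the universal distance, the largest stable distance on Reeb graphs. Bauer, Bjerkevik, and Fluhr [4] proved the tight comparison $d_I\le d_U\le5d_I$ for Reeb graphs. We borrow their method of enlarging a correspondence until its fibers are connected.

Gromov–Hausdorff stability, without measures, was proved by Mémoli et al. [16] for Reeb graphs of distance functions and by Curry et al. [12] for decorated Reeb spaces. Both results concern Gromov–Hausdorff distances between the outputs. Bjerkevik et al. [6] and Pegoraro et al. [18] approximate Reeb graphs in the interleaving distance from samples that are close to the domain in the Hausdorff distance.

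**Metric measure spaces.** Gromov–Wasserstein distances were introduced by Sturm [20] and Mémoli [15]. They have been used to compare Reeb and Mapper graphs as outputs [10, 17], whereas we use them to compare inputs. Multiparameter filtrations that are stable under measure-theoretic perturbations of the input appear in Blumberg and Lesnick [7] and, with functions, in Anbouhi et al. [3]. We know of no earlier construction of a single Reeb graph that approximates the usual one and is Lipschitz in a Gromov–Wasserstein distance between inputs.

**Robust geometric inference.** The distance to a measure is due to Chazal et al. [11] and was extended to metric spaces by Buchet et al. [8]. The kernel distance to a measure is due to Phillips et al. [19]. From [8, 11] we take the idea of transporting submeasures of mass $m$ along a coupling. Realizing graphs inside spaces of measures, and grading measures by their spread, follows [1, 2].

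## 3 Background on Reeb Graphs and Reeb Spaces

Domains are compact Hausdorff spaces and maps are continuous. We give $\mathbb R^k$ the supremum norm. We write $Q(c,t)$ for the closed cube with center $c$ and radius $t$, and $I_\delta=Q(0,\delta)$. A *continuum* is a nonempty compact connected set.

**Definition 1 (Reeb space).** The Reeb space $R(X,f)$ of $f:X\to\mathbb R^k$ is obtained by collapsing each component of each level set to a point. It carries the function induced by $f$. A *morphism* is a map that preserves function values.

We do not assume that Reeb spaces are finite complexes. We use the following standard facts [14, Sections 6.1–6.2].

- $R(X,f)$ is compact Hausdorff, and its level sets are totally disconnected.
- Under a surjection with connected fibers between compact Hausdorff spaces, connected sets have connected preimages.
- A decreasing intersection of continua is a continuum.

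**Definition 2 (Interleaving distance [13, 21]).** The $\delta$-smoothing $S_\delta G$ of a Reeb space $(G,f)$ is the Reeb space of $(x,v)\mapsto f(x)+v$ on $G\times I_\delta$. A *$\delta$-interleaving* is a pair of morphisms $\phi:G\to S_\delta H$ and $\psi:H\to S_\delta G$ such that $S_\delta[\psi]\circ\phi:G\to S_{2\delta}G$ and $S_\delta[\phi]\circ\psi:H\to S_{2\delta}H$ are the maps $x\mapsto[x,0]$. The infimum of such $\delta$ is $d_I(G,H)$.

Here $S_\delta R(X,f)$ is canonically the Reeb space of $f(x)+v$ on $X\times I_\delta$ [21, Section 6]. Iterated smoothings are identified by adding the coordinates $v$.

**Definition 3 (Universal distance [4, 5]).** The distance $d_U(G,H)$ is the infimum of $\|u-u'\|_\infty$ over compact Hausdorff spaces $Z$ and maps $u,u':Z\to\mathbb R^k$ with $R(Z,u)\cong G$ and $R(Z,u')\cong H$.

Stability of $d_I$ [13, 21] gives $d_I\le d_U$. Both distances satisfy the triangle inequality; for $d_U$ one takes fiber products.

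We construct maps from closed relations $\Phi\subseteq A\times B$. We write $\Phi(a)=\{b:(a,b)\in\Phi\}$, and call $\Phi$ a *correspondence* if it projects onto both factors. The next lemma is proved in Appendix A.1.

**Lemma 4.** *Let $f:A\to\mathbb R^k$ and $g:B\to\mathbb R^k$ be maps, and let $\Phi\subseteq A\times B$ be closed with every $\Phi(a)$ nonempty.*

1. *If $A$ and all $\Phi(a)$ are connected, then so are $\Phi$ and $\Phi(A)$.*
2. *If each $\Phi(a)$ lies in one component of $g^{-1}(f(a))$, then $\Phi$ induces a morphism $R(A,f)\to R(B,g)$. For $f=g=0$ this is a map from the components of $A$ to those of $B$.*
3. *Suppose that $\Phi$ is a correspondence, each $\Phi(a)$ lies in one component of $g^{-1}Q(f(a),\delta)$, and each $\Phi^{-1}(b)$ lies in one component of $f^{-1}Q(g(b),\delta)$. Then $d_I(R(A,f),R(B,g))\le\delta$.*
4. *Suppose that $\Phi$ is a correspondence, all $\Phi(a)$ and $\Phi^{-1}(b)$ are connected, and $\|f(a)-g(b)\|\le\delta$ on $\Phi$. Then $d_U(R(A,f),R(B,g))\le\delta$.*

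## 4 Background on Measure-Theoretic Concepts

Measures are Borel probability measures on compact metric spaces, and $W_2$ is the $2$-Wasserstein distance. We use the variational form of the distance to a measure [8].

**Definition 5 (Distance to a measure).** For $m\in(0,1]$, let $P_m(\mu)$ be the set of probability measures $\sigma\le\mu/m$, which is compact in the weak topology. Then
$$d_{\mu,m}(x)=\min_{\sigma\in P_m(\mu)}\Big(\int d(x,x')^2\,d\sigma(x')\Big)^{1/2}.$$

**Theorem 6 ([8, 11]).** *The function $d_{\mu,m}$ is $1$-Lipschitz, and $\|d_{\mu,m}-d_{\nu,m}\|_\infty\le W_2(\mu,\nu)/\sqrt m$.*

For a continuous positive definite kernel $K$, let $D_K(\mu,\nu)^2=\iint K\,d(\mu-\nu)\,d(\mu-\nu)$. The kernel distance to $\mu$ is $D_{\mu,K}(x)=D_K(\mu,\delta_x)$ [19]. The triangle inequality gives
$$|D_{\mu,K}(x)-D_{\nu,K}(y)|\le D_K(\mu,\nu)+D_K(\delta_x,\delta_y).\tag{2}$$

**Definition 7 (Gromov–Wasserstein distance; cf. [3, 20]).** A *field* $\mathcal X=(X,d_X,\mu,f)$ is a compact metric measure space with a continuous map $f:X\to\mathbb R^k$. Fix a weight $L>0$. For $p\in[1,\infty]$, let
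$$GW_p(\mathcal X,\mathcal Y)=\inf_{d,\pi}\big\|\max\{L\,d(x,y),\ \|f(x)-g(y)\|\}\big\|_{L^p(\pi)}.$$
The infimum is over pseudometrics $d$ on $X\sqcup Y$ extending $d_X$ and $d_Y$, and couplings $\pi$ of $\mu$ and $\nu$.

If $X=Y$ and $g$ is $L$-Lipschitz, then $GW_2(\mathcal X,\mathcal Y)\le\|f-g\|_{L^2(\mu)}+L\,W_2(\mu,\nu)$.

## 5 Local Smoothing on Varying Domains

We first prove stability for arbitrary smoothing factors, and then specialize to those defined by measures.

**Definition 8 (Local smoothing [21]).** For continuous $r:X\to[0,\infty)$, let $J(x)=Q(f(x),r(x))$ and $X_r=\{(x,c):c\in J(x)\}$. The Reeb space of $(x,c)\mapsto c$ on $X_r$ is denoted $R_r(X,f)$. For $r=d_{\mu,m}$ we write $R_{\mu,m}(X,f)$.

**Definition 9 (Linked space).** A *$\rho$-link* is a continuum of diameter at most $\rho$, possibly a point. A compact metric space is *$(h,\rho)$-linked* if, whenever $d(x,x')\le2h$, there are intersecting $\rho$-links $\gamma\ni x$ and $\gamma'\ni x'$.

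Every compact metric space is $(0,0)$-linked. Every geodesic space is $(h,h)$-linked, by halving geodesics.

**Theorem 10 (Stability of local smoothing).** *Let $X,Y$ be compact $(h,\rho)$-linked subsets of a metric space, at Hausdorff distance at most $h$. Let $f,r$ on $X$ and $g,s$ on $Y$ be as in Definition 8. Suppose that*

- *$\|f(x)-g(y)\|\le\alpha$ and $|r(x)-s(y)|\le\beta$ whenever $d(x,y)\le h+\rho$;*
- *$f$ and $g$ each vary by at most $\omega$ between points at distance at most $\rho$;*
- *$r,s\ge r_0\ge0$.*

*Then*
$$d_I\big(R_r(X,f),R_s(Y,g)\big)\le\alpha+\beta,\qquad d_U\big(R_r(X,f),R_s(Y,g)\big)\le\alpha+\max\{\beta,\ \omega-r_0\}.$$

*Proof.* We call $\rho$-links simply links. They form a compact family in the Hausdorff metric.

For $x\in X$, let $N(x)$ be the union of the links of $Y$ that contain a point within distance $h$ of $x$. This set is nonempty and compact, and its points are within $h+\rho$ of $x$. It is connected, because any two points of $Y$ within $h$ of $x$ lie in intersecting links.

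*Interleaving distance.* Let $\delta=\alpha+\beta$. Relate $(x,c)\in X_r$ to $(y,c')\in Y_s$ if $d(x,y)\le h$ and $\|c-c'\|\le\delta$.

Fix $(x,c)$. For $y\in N(x)$ we have $\|c-g(y)\|\le r(x)+\alpha\le s(y)+\delta$, so $J(y)\cap Q(c,\delta)$ is nonempty and convex. By Lemma 4(1), the set
$$\{(y,c'):y\in N(x),\ c'\in J(y)\cap Q(c,\delta)\}$$
is connected. It contains all points related to $(x,c)$, and there is at least one such point. The same holds with $X$ and $Y$ exchanged, so Lemma 4(3) applies.

*Universal distance.* Let $\delta=\alpha+\max\{\beta,\omega-r_0\}$. Define the larger cubes
$$J^+(x)=Q\big(f(x),\max\{r(x),\omega\}\big),$$
and likewise on $Y$. If $d(x,y)\le h+\rho$ and $c\in J^+(x)$, then $\|c-g(y)\|\le\max\{r(x),\omega\}+\alpha\le s(y)+\delta$. Thus
$$d(x,y)\le h+\rho\ \text{ and }\ c\in J^+(x)\quad\Longrightarrow\quad J(y)\cap Q(c,\delta)\ne\emptyset.\tag{3}$$

Say that $(x,c)\in X_r$ *reaches* $x_0$ if some link $\gamma$ contains $x$ and $x_0$ and satisfies $c\in J^+(x')$ for all $x'\in\gamma$. Use the same definition on $Y$. Reaching is a closed relation, by compactness of the family of links.

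Let $\Phi$ relate $(x,c)$ to $(y,c')$ if $\|c-c'\|\le\delta$ and they reach points $x_0,y_0$ with $d(x_0,y_0)\le h$. Then $\Phi$ is closed. By symmetry and Lemma 4(4), it suffices to show that each $\Phi(x,c)$ is nonempty and connected.

The set $A$ of points reached by $(x,c)$ is a union of links through $x$, including $\{x\}$. Hence it is a continuum. For $x_0\in A$, let $\Psi(x_0)$ consist of the points $(y,c')\in Y_s$ that satisfy $\|c-c'\|\le\delta$ and reach a point within $h$ of $x_0$. The relation $\Psi$ is closed, and $\Phi(x,c)=\Psi(A)$. By Lemma 4(1), it remains to show that each $\Psi(x_0)$ is nonempty and connected.

By definition, $\Psi(x_0)$ is the union of the convex sets $\{y\}\times C(y,\gamma)$, where $\gamma$ is a link of $Y$ containing a point within $h$ of $x_0$, $y\in\gamma$, and
$$C(y,\gamma)=Q(c,\delta)\cap J(y)\cap\bigcap_{y'\in\gamma}J^+(y').$$
Let $\kappa(y)$ be the coordinatewise nearest point of $Q(c,\delta)$ to $g(y)$. Any cube that contains $g(y)$ and meets $Q(c,\delta)$ contains $\kappa(y)$, as one checks in each coordinate.

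The cubes $J(y)$ and $J^+(y')$, for $y'\in\gamma$, contain $g(y)$, since $\|g(y)-g(y')\|\le\omega$. They meet $Q(c,\delta)$ by (3), since $c\in J^+(x_0)$. Therefore $\kappa(y)\in C(y,\gamma)$. So $\Psi(x_0)$ contains the graph of the continuous map $\kappa$ over the continuum $N(x_0)$, and each convex piece of $\Psi(x_0)$ meets this graph. ∎

**Theorem 11 (Stability of measure-smoothed Reeb spaces).** *Let $X,Y$ be compact subsets of a metric space, carrying measures $\mu,\nu$ and maps $f,g$ to $\mathbb R^k$. Put $w=W_2(\mu,\nu)/\sqrt m$, $G=R_{\mu,m}(X,f)$, and $H=R_{\nu,m}(Y,g)$.*

1. *If $X=Y$, then $d_U(G,H)\le\|f-g\|_\infty+w$.*
2. *Suppose that $X,Y$ are geodesic and at Hausdorff distance at most $h$, that $f,g$ are $L$-Lipschitz, and that $\|f(x)-g(y)\|\le\varepsilon+L\,d(x,y)$ for all $x,y$. Then*
$$d_I(G,H)\le\varepsilon+w+2(L+1)h,\qquad d_U(G,H)\le\varepsilon+\max\{w+2(L+1)h,\ 3Lh\}.$$

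*Both statements hold for the smoothing factors $D_{\mu,K}$ and $D_{\nu,K}$ with $w=D_K(\mu,\nu)$, provided in the second that $D_K(\delta_x,\delta_y)\le d(x,y)$ for all $x,y$.*

*Proof.* Apply Theorem 10 with $r_0=0$, using Theorem 6 or (2) to bound $\beta$. For the first statement take $h=\rho=\omega=0$, $\alpha=\|f-g\|_\infty$, and $\beta=w$. For the second take $\rho=h$, $\alpha=\varepsilon+2Lh$, $\beta=w+2h$, and $\omega=Lh$. ∎

If both smoothing factors are at least $Lh$, Theorem 10 removes the term $3Lh$, and the two distances obey the same bound. The next theorem is proved in Appendix A.2.

**Theorem 12 (Optimality).** *Fix $k\ge1$ and $m\in(0,1]$.*

1. *For all $\varepsilon,w,h,L\ge0$, there is an instance of Theorem 11(2) with $d_I(G,H)=\varepsilon+w+2(L+1)h$. Hence the bound on $d_U$ is also attained whenever $Lh\le w+2h$, and in particular whenever $L\le2$.*
2. *For every $L>0$, there is an instance with $\varepsilon=0$, $h=1$, $w\le17/\sqrt m$, and $d_U(G,H)\ge3L-30$. Hence no bound $d_U\le\varepsilon+cLh+C(h+w)$ holds with $c<3$, whatever the constant $C$.*

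**Example 13.** The Hausdorff distance cannot be replaced by a transport cost. Let $\mathcal X_n$ be $[0,1]$ with $f=0$ and the fully supported measure $\mu_n=(1-\frac1n)\delta_0+\frac1n\mathrm{Leb}$. Let $\mathcal Y$ be a point with $g=0$. Then $GW_p(\mathcal X_n,\mathcal Y)\to0$ for $p<\infty$.

The smoothed Reeb graph of $\mathcal Y$ takes only the value $0$. That of $\mathcal X_n$ takes the value $d_{\mu_n,m}(1)$, which tends to $1$. Their interleaving distance therefore has lower limit at least $1$.

## 6 Whitney Reeb Spaces

In Example 13, points far from the mass remain present over a long range of levels. We now make three changes to local smoothing.

- We replace points by elements of $P_m(\mu)$, which can be transported along couplings.
- We reverse the sign of the smoothing factor, so that a more diffuse element is present over a shorter range.
- We choose the overall amount of smoothing from the data, in a Lipschitz way.

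**Definition 14 (Cloud space).** A *cloud space* is a nonempty compact metrizable space $P$ with continuous maps $D:P\times P\to[0,\infty)$ and $F:P\to\mathbb R^k$. We require that $D$ is symmetric, satisfies the triangle inequality, and satisfies $\|F\sigma-F\sigma'\|\le D(\sigma,\sigma')$. The *spread* $|\sigma|=D(\sigma,\sigma)$ may be positive.

The cloud space of a field $\mathcal X$ is $P_m(\mu)$, with
$$F\sigma=\int f\,d\sigma,\qquad D(\sigma,\sigma')=\iint\max\{L\,d_X(x,x'),\ \|f(x)-f(x')\|\}\,d\sigma(x)\,d\sigma'(x').$$

**Definition 15 (Whitney graph).** For $c\in\mathbb R^k$ and $t\ge0$, the *depth* of $\sigma\in P$ is $\ell(\sigma)=t-\|F\sigma-c\|$. The graph $\Gamma(c,t)$ has as vertices the $\sigma$ with
$$\ell(\sigma)\ge20|\sigma|.$$
Two vertices span an edge if
$$\min\{\ell(\sigma),\ell(\sigma')\}\ge10D(\sigma,\sigma').$$
We regard each vertex as an edge with equal ends.

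We realize an edge as the segment $\{(1-u)\delta_\sigma+u\delta_{\sigma'}:0\le u\le1\}$ in the space of probability measures on $P$. The set $T_t=\{(e,c):e\in\Gamma(c,t)\}$ is compact, being a continuous image of a compact set of tuples $(\sigma,\sigma',u,c)$. Let $\mathcal R_t(P)$ be the Reeb space of $(e,c)\mapsto c$ on $T_t$.

As in a Whitney decomposition, pieces must be small compared with their distance to the boundary of the window $Q(c,t)$.

The *main vertices* of a point $e$ of the graph are the $\sigma$ with $e(\{\sigma\})\ge\frac12$. There are one or two, and they are adjacent. Being a main vertex is a closed relation. We use it to extend closed relations from the vertices to the whole graph.

**Definition 16 (Whitney Reeb space).** Call $\theta\ge0$ *admissible* if for all $\sigma,\sigma'\in P$ there is a *chain* $\xi_1,\dots,\xi_n\in P$, $n\ge1$, such that

- (a) $D(\xi_i,\xi_j)\le\theta$ whenever $|i-j|\le1$;
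- (b) $D(\sigma,\xi_1)\le|\sigma|+\theta$ and $D(\sigma',\xi_n)\le|\sigma'|+\theta$;
- (c) $\|F\xi_i-F\sigma\|\le4D(\sigma,\sigma')+\theta$ for all $i$.

The *defect* $\Delta(P)$ is the infimum of the admissible $\theta$. It is at most $\max D$, and every larger number is admissible. The *Whitney Reeb space* is
$$\mathcal W(P)=\mathcal R_{72\Delta(P)}(P).$$
For a field we put $\mathcal W_m(\mathcal X)=\mathcal W(P_m(\mu))$.

The key fact is that, above the scale $72\Delta$, enlarging the window is exactly ordinary smoothing.

**Lemma 17.** *For $t\ge72\Delta(P)$ and $\delta\ge0$, the map $((e,c),v)\mapsto(e,c+v)$ induces an isomorphism $S_\delta\mathcal R_t(P)\to\mathcal R_{t+\delta}(P)$.*

*Proof.* Call an edge *small* if it belongs to $\Gamma(c',t)$ for some $c'$. For a Whitney graph $\Gamma$, let $\Gamma^t$ be its compact subgraph of small edges.

The set of $c'$ for which a given edge belongs to $\Gamma(c',t)$ is an intersection of two cubes. Passing from $t$ to $t+\delta$ increases both radii by $\delta$. If the intersection is nonempty, this replaces it by its $\delta$-neighborhood, as one checks in each coordinate.

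Hence the level set of $T_t\times I_\delta$ over $c$ maps onto $\Gamma(c,t+\delta)^t$, with convex fibers. A continuous bijection of compact Hausdorff spaces is a homeomorphism, so it suffices to prove the following.

> *Claim.* If $t\ge72\Delta$, every component of a Whitney graph $\Gamma$ meets $\Gamma^t$ in a nonempty connected set.

We have $\Gamma^t=\bigcap_{t'>t}\Gamma^{t'}$, so the case $t=72\Delta$ follows from the case $t>72\Delta$ by taking decreasing intersections of continua. We may therefore fix an admissible $\theta$ with $t\ge72\theta$.

Depths now refer to $\Gamma$. Call a vertex *deep* if its depth is at least $60\theta$. Call $\xi$ a *foot* of $\sigma$ if $|\xi|\le\theta$ and $D(\sigma,\xi)\le|\sigma|+\theta$. Feet exist by (a) and (b). We make five observations.

(i) *If $|\xi|,|\xi'|\le\theta$, $D(\xi,\xi')\le2\theta$, and both depths are at least $20\theta$, then $\xi\xi'$ is a small edge of $\Gamma$.* It is an edge by definition. It also belongs to $\Gamma(F\xi,t)$, where both depths are at least $70\theta$.

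(ii) *A deep vertex $\sigma$ is adjacent to each of its feet $\xi$. If $\sigma$ is small, so is this edge.* With $\ell=\ell(\sigma)$ we have
$$D(\sigma,\xi)\le\frac\ell{20}+\frac\ell{60}=\frac{\ell}{15}.$$
Thus $\ell(\xi)\ge14\ell/15$, which is at least $10D(\sigma,\xi)$ and at least $20\theta$. This gives the edge. If $\sigma$ is small, then $20|\sigma|\le t$. So $\sigma$ is a deep vertex of $\Gamma(F\sigma,t)$, and the same computation applies there.

(iii) *Any two feet $\xi,\xi'$ of a deep vertex $\sigma$ are joined in $\Gamma^t$.* Take a chain for $(\xi,\xi')$. Since $D(\xi,\xi')\le2(|\sigma|+\theta)$, condition (c) gives $\|F\xi_i-F\sigma\|\le9|\sigma|+10\theta$. Hence
$$\ell(\xi_i)\ge\tfrac{11}{20}\ell(\sigma)-10\theta\ge23\theta.$$
Now (i) applies to consecutive terms of $\xi,\xi_1,\dots,\xi_n,\xi'$.

(iv) *If $\sigma,\sigma'$ are deep and adjacent, a foot of $\sigma$ is joined in $\Gamma^t$ to a foot of $\sigma'$.* A chain for $(\sigma,\sigma')$ starts and ends at such feet. It satisfies
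$$\ell(\xi_i)\ge\ell(\sigma)-4D(\sigma,\sigma')-\theta\ge\tfrac35\ell(\sigma)-\theta\ge35\theta,$$
so (i) applies again.

(v) *An edge $\sigma\sigma'$ with $\sigma$ not deep is small.* Here $D(\sigma,\sigma')\le6\theta$, so both ends have depth at most $66\theta$. In $\Gamma(F\sigma,t)$ both have depth at least $t-6\theta\ge66\theta$, so the edge belongs to that graph too.

For a vertex $\sigma$, let $\Theta(\sigma)$ contain $\sigma$ itself if $\sigma$ is small, and all feet of $\sigma$ if $\sigma$ is deep. This is a closed relation, and its values are nonempty by (v). By (i)–(iii), each $\Theta(\sigma)$ lies in one component of $\Gamma^t$. By (iv) and (v), adjacent vertices give the same component.

Lemma 4(2) now gives a map from the components of $\Gamma$ to those of $\Gamma^t$. It is inverse to the map induced by inclusion, because $\sigma\in\Theta(\sigma)$ for small $\sigma$, and every element of $\Theta(\sigma)$ is adjacent to $\sigma$. This proves the claim. ∎

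An *$\eta$-correspondence* between cloud spaces $(P,D,F)$ and $(P',D',F')$ is a closed correspondence such that any two related pairs $(\sigma,\zeta)$ and $(\sigma',\zeta')$ satisfy
$$\|F\sigma-F'\zeta\|\le\eta,\qquad|D(\sigma,\sigma')-D'(\zeta,\zeta')|\le2\eta.$$
The remaining results of this section are proved in Appendix A.3.

**Lemma 18.** *If $P$ and $P'$ admit an $\eta$-correspondence, then $d_I(\mathcal W(P),\mathcal W(P'))\le761\eta$.*

Following Curry et al. [12], with continua in place of paths, call a field *$L$-connected* if any two points $x,x'$ lie in a continuum on which $\|f-f(x)\|\le L\,d_X(x,x')$. This holds if $X$ is geodesic and $f$ is $L$-Lipschitz. It also holds if $f$ is $(L/\lambda)$-Lipschitz and any two points are joined by a path of length at most $\lambda$ times their distance.

**Theorem 19 (Gromov–Wasserstein stability).** *Let $m\in(0,1]$ and $p\in[1,\infty]$.*

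1. *For all fields $\mathcal X$ and $\mathcal Y$,*
$$d_I\big(\mathcal W_m(\mathcal X),\mathcal W_m(\mathcal Y)\big)\le761\,m^{-1/p}\,GW_p(\mathcal X,\mathcal Y).$$
2. *If $\mathcal X$ is $L$-connected, then*
$$d_I\big(\mathcal W_m(\mathcal X),R(X,f)\big)\le761\,L\,\|d_{\mu,m}\|_\infty.$$

The first statement assumes no connectivity, no Lipschitz condition, and no lower bound on the mass of balls. For example, $\mathcal Y$ may be a finite noisy sample of $\mathcal X$.

The error in the second statement tends to $0$ with $m$ when $\mu$ has full support. It has the same order as the bound $d_I(R_{\mu,m}(X,f),R(X,f))\le\|d_{\mu,m}\|_\infty$ for local smoothing, which is Theorem 10 with $X=Y$, $f=g$, and $s=0$.

**Proposition 20 (Optimal dependence on the mass).** *Let $N\ge1$ be an integer and $m\le1/(N+1)$. Suppose that an assignment $\mathcal A$ of Reeb spaces to fields satisfies $d_I(\mathcal A(\mathcal X),R(X,f))\le NL\|d_{\mu,m}\|_\infty$ for all $L$-Lipschitz functions on geodesic spaces. Then its Lipschitz constant from $GW_p$ to $d_I$ is at least $\frac12(Nm)^{-1/p}$.*

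## 7 Conclusion and Discussion

We extended the stability of measure-theoretic Reeb graphs and Reeb spaces to different domains and to the universal distance. We also showed that stability in the Gromov–Wasserstein distance fails for local smoothing, but holds for a modified construction with the same order of approximation error.

Three questions remain. The constant $761$ is not optimized. When $Lh>w+2h$, Theorem 12 determines the coefficient of $Lh$ in the bound on $d_U$, but not the exact worst case. Finally, the Whitney Reeb space is defined using all submeasures of mass $m$, and we do not give an efficient algorithm for computing it.

## A Detailed Proofs

### A.1 Detailed Proofs for Section 3

*Proof of Lemma 4.* (1) The projection $\Phi\to A$ is a surjection with connected fibers, so $\Phi$ is connected. The set $\Phi(A)$ is a continuous image of $\Phi$.

(2) The relation defines a function-preserving map $A\to R(B,g)$. Its graph is the image of $\Phi$, hence closed, so the map is continuous. Level sets of $R(B,g)$ are totally disconnected, so the map is constant on components of level sets of $f$. It therefore descends to $R(A,f)$.

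(3) The level set of $g(b)+v$ over $c$ in $B\times I_\delta$ is homeomorphic to $g^{-1}Q(c,\delta)$. By (2), the rule
$$\phi[a]=[b,\,f(a)-g(b)],\qquad b\in\Phi(a),$$
defines a morphism to $S_\delta R(B,g)$. Define $\psi$ symmetrically. When evaluating $\psi[b]$ we may choose the same $a$, so
$$S_\delta[\psi]\,\phi[a]=\big[a,\ (g(b)-f(a))+(f(a)-g(b))\big]=[a,0].$$
The other composite is treated in the same way.

(4) Both projections of $\Phi$ have connected fibers, so they induce bijections between components of level sets. Take $Z=\Phi$, with the pullbacks of $f$ and $g$, in Definition 3. ∎

### A.2 Detailed Proofs for Section 5

We describe real-valued functions. For $k>1$, append zero coordinates.

*Proof of Theorem 12(1).* Work in $\mathbb R^2$ with the supremum norm, and let $v$ be the second coordinate. For large $a$, put
$$X=\big(\{0\}\times[-w,2h]\big)\cup\{(t,2h+|t|):|t|\le a\},$$
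$$Y=\big(\{0\}\times[-w,0]\big)\cup\{(t,|t|):|t|\le a+h\}.$$
Each is a stem with two arms, and is geodesic in the induced metric.

Their Hausdorff distance is at most $h$. Indeed, for $t\ge0$ the point $(\pm t,2h+t)$ is within $h$ of $(\pm(t+h),t+h)$. The remaining arm points of $Y$ are within $h$ of the origin. For $0\le u\le2h$, the point $(0,u)$ is within $h$ of $(u/2,u/2)$.

Let $f=Lv+\varepsilon$ and $g=Lv$. With $o=(0,-w)$, let $\mu=\delta_o$ and $\nu=m\delta_{(0,0)}+(1-m)\delta_o$. Then $W_2(\mu,\nu)=\sqrt m\,w$. Moreover, $d_{\mu,m}=v+w$ on $X$, and $d_{\nu,m}=v$ on the arms of $Y$.

Put $\delta_0=\varepsilon+w+2(L+1)h$. Write $G^{\ge t}$ for the part of $G$ where the first coordinate of the function is at least $t$. The set $\{f+d_{\mu,m}\ge\delta_0\}$ is the union of the arms of $X$, so $G^{\ge\delta_0}$ is connected.

Choose $a$ so that $t_1=(L+1)(a+h)>2\delta_0$. There is a point of $H^{\ge t_1}$ over each arm tip of $Y$. These two points lie in different components of $H^{\ge t}$ for every $t>0$, because the origin separates the tips and $J(0,0)=\{0\}$.

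Suppose there is a $\delta$-interleaving with $\delta<\delta_0$. On components, it factors the inclusion $H^{\ge t_1}\subseteq H^{\ge\delta_0-\delta}$ through $G^{\ge t_1-\delta}\subseteq G^{\ge\delta_0}$. The last set is connected, which is a contradiction. Thus $d_I(G,H)\ge\delta_0$, and Theorem 11 gives equality. ∎

*Proof of Theorem 12(2).* We use two metric trees with a height function $u$ that has slope $\pm1$ on edges.

- The tree $X$ has legs $X_1,X_2$ rising from a point at height $0$ to height $7$, and a leg $X_3$ descending from that point to height $-7$.
- The tree $Y$ has legs $Y_1,Y_2$ rising from a point $y^*$ at height $1$ to height $7$. It also has an arc $Y_3$ rising from $y^*$ to a point $z$ at height $2$, and an arc $Y_4$ descending from $z$ to height $-7$.

Define a correspondence $\mathcal C$ between points of equal height. Match $Y_2$ with $X_2$, and match each of $Y_1,Y_3,Y_4$ with $X_1\cup X_3$. Also match the part of $Y_4$ at heights in $[0,1]$ with $X_2$.

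For two matched pairs at heights $u\le u'$, write the distances in the two trees as $u'-u+2e_X$ and $u'-u+2e_Y$. We have $e_X=u$ if one point is on $X_1$ and the other on $X_2$, and $e_X=0$ otherwise. We claim that $|e_X-e_Y|\le1$.

If the pairs come from $Y_1$ and $Y_2$, then $e_X=u$ and $e_Y=u-1$. In all other cases $e_Y\in[0,1]$, since its value is

- $0$ for two points on the same piece;
- $u-1$ for $Y_3$ and a leg;
- $2-u'$ for $Y_3$ and $Y_4$;
- $1$ or $1+u-u'$ for $Y_4$ and a leg, according as the point on $Y_4$ is the lower or the higher.

This proves the claim unless $e_X>1$. In that case one point lies on $Y_2$ and the other on $Y_3\cup Y_4$, both above height $1$. The path between them passes through $y^*$, so $e_Y\ge u-1=e_X-1$, and the claim follows.

Thus $\mathcal C$ has distortion at most $2$. The formula
$$d(x,y)=1+\min_{(x',y')\in\mathcal C}\big(d_X(x,x')+d_Y(y',y)\big)$$
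therefore defines a metric on $X\sqcup Y$ with Hausdorff distance at most $1$ [9, Section 7.3]. The functions $f=Lu$ and $g=L(u+1)$ satisfy $|f(x)-g(y)|\le L\,d(x,y)$. The two trees are their own Reeb graphs.

Suppose that $q_X:Z\to X$ and $q_Y:Z\to Y$ are Reeb quotient maps with $\|f\circ q_X-g\circ q_Y\|_\infty<3L$. Since $g(z)=3L$, the connected set $q_X(q_Y^{-1}(z))$ lies in $\{f>0\}$. It therefore misses $C=X_i\cup X_3$ for some $i\in\{1,2\}$.

The connected set $q_Y(q_X^{-1}(C))$ then misses $z$. It contains a point with $g>4L$, which lies on $Y_1\cup Y_2$, and a point with $g<-4L$, which lies on $Y_4$. But $z$ separates these points. This contradiction gives $d_U(R(X,f),R(Y,g))\ge3L$.

Now take any measures on $X$ and $Y$. The diameters of the trees are $14$ and $16$, and they bound the smoothing factors. By Theorem 10 on a single domain, smoothing moves the two Reeb graphs by at most these amounts in $d_U$. Hence $d_U(G,H)\ge3L-30$. Finally, $d(x,y)\le17$ for all $x\in X$ and $y\in Y$, so $w\le17/\sqrt m$. ∎

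### A.3 Detailed Proofs for Section 6

*Proof of Lemma 18.* Let $\theta$ be admissible for $P$. Given two elements of $P'$, choose related elements of $P$, take a chain for them, and replace its terms by related elements of $P'$. Conditions (a), (b), and (c) then hold with $\theta+2\eta$, $\theta+4\eta$, and $\theta+10\eta$, respectively. By symmetry, $\tau=72\Delta(P)$ and $\tau'=72\Delta(P')$ satisfy $|\tau-\tau'|\le720\eta$.

Let $t'\ge t+41\eta$. If $\zeta$ is related to $\sigma$, its depth at $(c,t')$ exceeds the depth of $\sigma$ at $(c,t)$ by at least $40\eta$. Spreads and distances increase by at most $2\eta$. So if $\sigma\sigma'$ is an edge of $\Gamma(c,t)$, possibly with equal ends, then any related $\zeta,\zeta'$ span an edge of the Whitney graph of $P'$ at $(c,t')$. By Lemma 4(2), we obtain a *transfer morphism*
$$\mathcal R_t(P)\to\mathcal R_{t'}(P'),\qquad[\sigma,c]\mapsto[\zeta,c],$$
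where $\zeta$ is any element related to $\sigma$. There are likewise transfer morphisms in the other direction.

Put $\delta=761\eta$. Transfer and Lemma 17 give
$$\phi:\mathcal R_\tau(P)\to\mathcal R_{\tau'+\delta}(P')\cong S_\delta\mathcal R_{\tau'}(P'),\qquad\psi:\mathcal R_{\tau'}(P')\to\mathcal R_{\tau+\delta}(P)\cong S_\delta\mathcal R_\tau(P).$$
Under these identifications, $S_\delta[\psi]$ sends the class of $((\zeta,c),v)$ to $[\sigma,c+v]$, for any $\sigma$ related to $\zeta$. It is thus the transfer morphism $\mathcal R_{\tau'+\delta}(P')\to\mathcal R_{\tau+2\delta}(P)$.

In computing $S_\delta[\psi]\circ\phi$, we may return to the element from which we started. The composite is therefore $[\sigma,c]\mapsto[\sigma,c]$. Under $\mathcal R_{\tau+2\delta}(P)\cong S_{2\delta}\mathcal R_\tau(P)$, this is the map $x\mapsto[x,0]$. The other composite is symmetric. ∎

*Proof of Theorem 19(1).* Fix $d$ and $\pi$ as in Definition 7, and put
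$$E(x,y)=\max\{L\,d(x,y),\|f(x)-g(y)\|\},\qquad\eta=m^{-1/p}\|E\|_{L^p(\pi)}.$$
Relate $\sigma\in P_m(\mu)$ to $\zeta\in P_m(\nu)$ if they are the marginals of a probability measure $\gamma\le\pi/m$. This relation is closed. It is a correspondence: given $\sigma$, take $\gamma=\frac{d\sigma}{d\mu}(x)\,\pi$, and argue symmetrically for $\zeta$.

Every such $\gamma$ satisfies
$$\int E\,d\gamma\le\|E\|_{L^p(\gamma)}\le\eta,$$
so $\|F\sigma-F'\zeta\|\le\eta$. The integrands defining $D$ at $(x,x')$ and $D'$ at $(y,y')$ differ by at most $E(x,y)+E(x',y')$. For two related pairs with measures $\gamma$ and $\gamma'$, integrating against $\gamma\otimes\gamma'$ shows that $D$ and $D'$ differ by at most $2\eta$.

We thus have an $\eta$-correspondence. Apply Lemma 18 and take the infimum over $d$ and $\pi$. ∎

*Proof of Theorem 19(2).* An $L$-connected function is $L$-Lipschitz, so $D(\sigma,\sigma')=L\iint d_X\,d\sigma\,d\sigma'$. Consider the cloud space
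$$P^+=P_m(\mu)\cup\{\delta_x:x\in X\},$$
with the same formulas for $D$ and $F$.

We first show that $\Delta(P^+)=0$. Given $\sigma,\sigma'\in P^+$, choose $x$ minimizing $D(\sigma,\delta_x)$ and $x'$ minimizing $D(\sigma',\delta_{x'})$. A minimum is at most an average, so
$$D(\sigma,\delta_x)\le\min\{|\sigma|,D(\sigma,\sigma')\},$$
and likewise for $x'$. In particular, $L\,d_X(x,x')\le3D(\sigma,\sigma')$.

Hence $x$ and $x'$ lie in a continuum on which $\|f-F\sigma\|\le4D(\sigma,\sigma')$. For any $\theta>0$, this continuum contains a finite sequence from $x$ to $x'$ with steps at most $\theta/L$. The Dirac measures at these points satisfy (a)–(c). So $\Delta(P^+)=0$.

The vertices of $\Gamma(c,0)$ for $P^+$ are the $\delta_x$ with $f(x)=c$, and no edge joins distinct vertices. Thus $T_0$ is the graph of $f$, and $\mathcal W(P^+)\cong R(X,f)$.

Finally, let $\eta=L\|d_{\mu,m}\|_\infty$. Relate each element of $P_m(\mu)$ to itself, and relate $\delta_x$ to every $\xi\in P_m(\mu)$ with $D(\delta_x,\xi)\le\eta$. Such a $\xi$ exists by Definition 5 and the Cauchy–Schwarz inequality. By the triangle inequality for $D$, this is an $\eta$-correspondence between $P^+$ and $P_m(\mu)$. Lemma 18 completes the proof. ∎

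*Proof of Proposition 20.* Let $X=[0,1]$ and $f(x)=(Lx,0,\dots,0)$. Let $\mu$ put mass $m$ at each of $1/N,2/N,\dots,1$, and the remaining mass, which is at least $m$, at $0$. Then $\|d_{\mu,m}\|_\infty\le1/(2N)$. Let $\mathcal Y$ be the point $0$ with $g=0$, whose distance-to-measure function vanishes.

The Reeb spaces of $\mathcal X$ and $\mathcal Y$ are at interleaving distance at least $L$, as their ranges show. The approximation hypothesis therefore gives $d_I(\mathcal A(\mathcal X),\mathcal A(\mathcal Y))\ge L/2$. On the other hand, moving all mass to $0$ gives $GW_p(\mathcal X,\mathcal Y)\le L(Nm)^{1/p}$. ∎
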